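\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lma}{Lemma}
\newtheorem{qst}{Question}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title[Homology classes which require large corank]
{Homology classes which require singularities of arbitrarily large corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every mod $2$ homology class of a closed manifold is realized by a
smooth map. We show that in each codimension greater than one there is
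no bound on the corank of the singularities needed for this. In
particular neither Morin maps nor any finite list of local singularities
suffice, even when multiple points are unrestricted. The same holds for
realizable integral classes, and for algebraic cycles on complex
projective varieties, in each codimension greater than two.

We also find, in every positive codimension, null-bordant immersions all
of whose singular Seifert surfaces have points of corank above a
prescribed bound.
\end{abstract}
\maketitle

\section{Introduction}
Thom \cite{Th} solved the mod $2$ version of Steenrod's problem: each
mod $2$ homology class of a closed manifold $N$ has the form $f_*[M]$
for a smooth map $f\colon M\to N$ of a closed manifold. He showed that
$f$ can be taken to be an embedding in codimension one, and for integral
classes of oriented manifolds also in codimension two. In general it
cannot, and one is led to ask how singular $f$ has to be.

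Grant and Sz\H ucs \cite{GS1} proved that in each codimension $k\ge2$
some mod $2$ class is not realized by an immersion. They also proved
that no finite list of \emph{multi}singularities realizes all classes.
Related results, for stratified cycles and for maps with co-oriented
double point sets, appear in \cite{GS2}. A finite list of
multisingularities bounds the number of preimages of a point, and the
counting argument in \cite{GS1} depends on that bound. This leaves the
problem whether finitely many \emph{local} singularities suffice. To our
knowledge it has been open even whether all classes are realized by maps
of corank at most one.

There is a parallel question for algebraic cycles, going back to Borel
and Haefliger. Cycles below the middle dimension are rationally
equivalent to combinations of smooth subvarieties, by Koll\'ar and Voisin
\cite{KV}. This fails in general, see Hartshorne, Rees and Thomas
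\cite{HRT} and Benoist \cite{Be}. These counterexamples show that some
singularities are needed. The following theorem shows that, in both
settings, arbitrarily degenerate ones are.

\begin{thm}\label{thm1}
Let $r\ge0$ be an integer.
\begin{itemize}
\item[(a)] For each $k\ge2$ there are a closed manifold $N$ and a class
$x\in H^k(N;\Z_2)$ such that every smooth map realizing $x$ has a point
of corank greater than $r$.
\item[(b)] For each $k\ge3$ there are a closed oriented manifold $N$ and
a class $x\in H^k(N;\Z)$ which is realized by a map of an oriented
manifold, and such that every smooth map realizing $x$, even modulo $2$,
has a point of corank greater than $r$.
\item[(c)] For each $c\ge3$ there are a smooth complex projective variety
$N$ and an irreducible subvariety $Z\subset N$ of complex codimension $c$
such that every smooth map realizing the mod $2$ class of $Z$ has a point
of corank greater than $r$.
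\end{itemize}
\end{thm}

Here a map $f\colon M\to N$ of a closed manifold \emph{realizes} $x$ if
$f_*[M]$ is Poincar\'e dual to $x$. The \emph{corank} of $f$ at $p$ is
$\dim\ker df_p$. The maps are not assumed to be generic. By the results
of Thom quoted above, the ranges of $k$ in (a) and (b) are best possible.
Theorem \ref{thm1} is proved in Section \ref{pf1}.

\begin{cor}\label{cor1}
\begin{itemize}
\item[(a)] Let $k\ge2$. No finite set of local singularity types suffices
to realize all mod $2$ classes of codimension $k$, whatever multiple
points are allowed. The infinite set of all Morin singularities does not
suffice either.
\item[(b)] For $c\ge3$ and $r\ge0$ there is a smooth complex projective
variety $N$ such that $CH^c(N)$ is not generated by the classes $g_*[Y]$,
where $Y$ is smooth and projective and $g\colon Y\to N$ is a morphism
with $\dim_\C\ker dg\le r$ everywhere.
\end{itemize}
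\end{cor}

Our second theorem uses a notion from the work of Ekholm and Sz\H ucs \cite{ES} on Smale
invariants. They let an immersion bound an arbitrary generic map into a
half-space, now called a \emph{singular Seifert surface}. They tie the
counts of its singular points to characteristic numbers and to the
boundary, and conclude that cusps are forced in certain homotopies. We
consider all coranks at once. Our counts are cohomology
classes of the target, and the relations between them come from Steenrod
squares. For singular Seifert surfaces themselves we obtain:

\begin{thm}\label{thm2}
For each $k\ge1$ and $r\ge0$ there are a closed manifold $N$ and a
codimension $k$ immersion $L\to N$ of a closed manifold with the
following property. The immersion has singular Seifert surfaces in
$N\times[0,\infty)$, and each of them has a point of corank greater than
$r$. If $k\ge2$, the immersion can be chosen to be an embedding.
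\end{thm}

Theorem \ref{thm2} is proved in Section \ref{pf2}. Both theorems rest on
Proposition \ref{main}. There we show that, over the classifying space
of a suitable finite group, the characteristic classes of a map of
bounded corank vanish on a fixed subgroup. The reason is a parity count
for the orbits of an orthogonal group over $\Z_2$.

\section{Constructions and definitions}
This section introduces the characteristic classes of a map and the
finite groups on which we test them.

\subsection{Notation and basic definitions}
Cohomology has coefficients in $\Z_2$ unless others are shown. The
Steenrod algebra is $\A$, the total square is $\Sq$, and $\Sigma^a$ is
the shift of degrees by $a\in\Z$. Homomorphisms of $\A$-modules preserve
degrees.

For a virtual vector bundle $\xi$ over $B$, let $H^*(B)(\xi)$ be its Thom
module. It is free over $H^*(B)$ on a generator $U_\xi$ of degree
$\operatorname{rank}\xi$, and
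$$\Sq(aU_\xi)=\Sq(a)\,w(\xi)\,U_\xi .$$
Let $\M_k=H^*(BO)\,U$ be the Thom module of the universal virtual bundle
of rank $k$.

\begin{dfn}
A \emph{singular Seifert surface} of a smooth map $h\colon L\to N$ of a
closed manifold is a smooth map $W\to N\times[0,\infty)$ of a compact
manifold with $\partial W=L$, whose restriction to $L$ is $(h,0)$.
\end{dfn}

Such a surface exists exactly when $h$ is null-bordant in $N$.

\subsection{The characteristic homomorphism of a map}
Let $f\colon M\to N$ be a proper smooth map between manifolds without
boundary, of codimension $k=\dim N-\dim M\ge0$. Put $\nu_f=f^*TN-TM$ and
let $f_!$ be the Gysin map.

\begin{dfn}
The \emph{characteristic homomorphism} of $f$ is
$$\varphi_f\colon\M_k\to H^*(N),\qquad \varphi_f(cU)=f_!\bigl(c(\nu_f)\bigr).$$
\end{dfn}

It is $\A$-linear, by the Riemann--Roch formula
$\Sq f_!(a)=f_!(\Sq(a)w(\nu_f))$ of \cite{AH1}. The map $f$ realizes the
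class $\varphi_f(U)$.

The Schur classes $s_\lambda=\det(w_{\lambda_a-a+b})_{a,b}$, indexed by
partitions $\lambda$, form a basis of $H^*(BO)$.

\begin{dfn}
Fix $k\ge0$. Put $I_0=H^*(BO)$. For $j\ge1$ let $I_j$ be the span of the
$s_\lambda$ with $\lambda_j\ge k+j$.
\end{dfn}

Thus $I_0\supset I_1\supset\cdots$. The element of $I_j$ of lowest degree
is the Thom polynomial of the points of corank at least $j$. One should
think of $\varphi_f|I_jU$ as counting these points, weighted by
characteristic classes.

\subsection{Quadratic forms and finite groups}\label{groups}
Let $E_n=\Z_2^{2n}$, with coordinates $a_1,b_1,\dots,a_n,b_n$. Then
$H^*(BE_n)=\Z_2[a_1,\dots,b_n]$. Let $O_n$ be the isometry group of the
quadratic form
$$q_n=a_1b_1+\dots+a_nb_n\in H^2(BE_n).$$
The inclusions $E_n\subset E_{n+1}$ are isometric, and $O_n$ extends by
the identity to a subgroup of $O_{n+1}$.

\begin{dfn}
Let $\HH$ be the $\A$-module with
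$\HH^i=\varprojlim_nH^i(BE_n)^{O_n}$ for $i>0$, and $\HH^i=0$ for
$i\le0$.
\end{dfn}

Let $\Gamma_n$ be the central extension of $E_n$ by $\Z_2$ with class
$q_n$. Its centre is this $\Z_2$, so $\Aut(\Gamma_n)$ acts on $E_n$. It
acts through all of $O_n$, since an automorphism of $E_n$ lifts exactly
when it preserves the extension class. Put
$$G_n=E_n\rtimes\Aut(\Gamma_n).$$
Let $\tilde q\in H^2(BG_n)$ be the class of the central extension
$\Gamma_n\rtimes\Aut(\Gamma_n)\to G_n$. It restricts to $q_n$ on $E_n$.
Since inner automorphisms act trivially on cohomology, the restriction
map $H^*(BG_n)\to H^*(BE_n)$ takes values in the $O_n$-invariants.

For each $i\ge2$ choose $u,v\ge0$ with $2u+3v=i$, and put
$$y_i=\tilde q^{\,u}(\Sq^1\tilde q)^v\in H^i(BG_n).$$
We take $y_6=(\Sq^1\tilde q)^2$. The restriction of $y_i$ to $E_1$ is
\begin{equation}\label{nonzero}
(a_1b_1)^{u+v}(a_1+b_1)^v\ne0 .
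\end{equation}

Finally, let $X_n$ be the $(n+1)$-skeleton of a CW model of $BG_n$ with
finite skeleta. We identify $H^i(X_n)$ with $H^i(BG_n)$ for $i\le n$.

\section{Some remarks on the main results}
Here we compare the results and the method with earlier work.

\begin{rmk}
Corollary \ref{cor1}(a) contains both non-realizability statements of
\cite{GS1} recalled in the Introduction. It does not replace the explicit
obstructions to immersions found there, since our proof gives no bound on
the dimension of $N$.
\end{rmk}

\begin{rmk}
In Theorem \ref{thm2} one cannot ask for an embedding when $k=1$. A
null-homologous embedded hypersurface bounds a domain, and hence has an
embedded Seifert surface. Our codimension one examples are made from
Boy's surface.
\end{rmk}

\begin{rmk}
Section \ref{corank} is classical in substance. For complex degeneracy
loci the ideals $I_j$ were determined by Pragacz \cite{Pr}. For a general
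study of Thom polynomials relative to a boundary, which continues
\cite{ES}, see Tanabe \cite{Ta}.

Lemma \ref{poly} is an algebraic relative of C.-N.~Lee's theorem that
$K(\Z_2,2)$ has trivial stable cohomotopy. We do not use that theorem.
The only deep input in Section \ref{orth} is Lannes' description of
$\A$-linear maps between polynomial algebras.
\end{rmk}

\section{Maps of bounded corank}\label{corank}
We show that the characteristic homomorphism of a map of corank at most
$r$ factors through a module built from $r+1$ Thom modules.

\begin{lma}\label{vanish}
Let $f\colon M\to N$ have codimension $k\ge0$ and corank less than $j$
everywhere, where $j\ge1$. Then $c(\nu_f)=0$ for all $c\in I_j$.
\end{lma}

\begin{proof}
We may assume $m=\dim M\ge1$. Give $M$ a Riemannian metric. Let
$\pi\colon P\to M$ be the fibre product of $j$ copies of the projective
bundle of $TM$. Let $\gamma_1,\dots,\gamma_j$ be the tautological line
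bundles and put $t_a=w_1(\gamma_a)$. The differential of $f$ and the
orthogonal projections define a section of
$$\bigoplus_a\Hom(\gamma_a,\pi^*f^*TN)\oplus
\bigoplus_{a<b}\Hom(\gamma_a,\gamma_b).$$
A zero of this section would consist of $j$ mutually orthogonal lines in
$\ker df$. So there is none, and the top Stiefel--Whitney class vanishes:
$$\Delta\cdot\prod_ag(t_a)=0,\qquad
\Delta=\prod_{a<b}(t_a+t_b),\quad
g(t)=\sum_iw_i(f^*TN)\,t^{m+k-i}.$$
For $1\le b_1<\dots<b_j$ the alternant $\det(t_a^{b_l-1})_{a,l}$ is
divisible by $\Delta$. Hence, for all $\mu_1,\dots,\mu_j\ge0$,
$$\det\bigl(g(t_a)\,t_a^{\mu_a+b_l-1}\bigr)_{a,l}=0 .$$
Integration over the fibre of one projective bundle takes $t^e$ to
$w_{e-m+1}(-TM)$, and therefore takes $g(t)t^e$ to $w_{k+e+1}(\nu_f)$.
Applying $\pi_!$ we get
$$\det\bigl(w_{k+\mu_a+b_l}(\nu_f)\bigr)_{a,l}=0 .$$
If $\lambda_j\ge k+j$, we may take $\mu_a=\lambda_a-a-k$. Then all
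maximal minors of the first $j$ rows of the matrix defining
$s_\lambda(\nu_f)$ vanish. Laplace expansion finishes the proof.
\end{proof}

Let $B_j=BO(j)\times BO(k+j)$. Denote the two universal bundles by $K$
and $C$, of ranks $j$ and $k+j$.

\begin{lma}\label{layers}
Each $I_jU$ is an $\A$-submodule of $\M_k$, and
$$I_jU/I_{j+1}U\cong H^*(B_j)(C-K+K\otimes C).$$
\end{lma}

\begin{proof}
Define $\res_j\colon H^*(BO)\to H^*(B_j)$ by $c\mapsto c(C-K)$. We use
the vanishing and factorization formulas for hook Schur functions
(\cite[\S6]{BR}, \cite[I.3, Example 23]{Ma}), reduced modulo $2$. The
first says that $\res_j$ vanishes on $I_{j+1}$. The second concerns the
remaining basis elements of $I_j$. These have
$$\lambda=(k+j+\alpha_1,\dots,k+j+\alpha_j,\beta_1,\beta_2,\dots),
\qquad\beta_1\le k+j,$$
and the formula is
$$\res_j(s_\lambda)=e\cdot s_\alpha(t)\,s_{\beta'}(z).$$
Here $e$ is the top Stiefel--Whitney class of $K\otimes C$, the
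partition $\beta'$ is conjugate to $\beta$, and $s_\alpha(t)$,
$s_{\beta'}(z)$ are Schur polynomials in the Stiefel--Whitney roots $t$
of $K$ and $z$ of $C$.

The products $s_\alpha(t)s_{\beta'}(z)$ form a basis of the domain
$H^*(B_j)$, and $e\ne0$. So $\res_j$ maps $I_j/I_{j+1}$ isomorphically
onto $e\,H^*(B_j)$. Adding a trivial line to $K$ and to $C$ shows that
$\res_{j-1}$ factors through $\res_j$. Induction on $j$ now gives
$\ker\res_j=I_{j+1}$.

The map $cU\mapsto\res_j(c)U_{C-K}$ is $\A$-linear, so its kernel
$I_{j+1}U$ is a submodule. The last claim follows from
$\Sq(e)=w(K\otimes C)\,e$.
\end{proof}

Put
$$Q_{k,r}=\M_k/I_{r+1}U .$$
By Lemma \ref{vanish}, if a proper map $f$ of codimension $k$ has corank
at most $r$ everywhere, then $\varphi_f$ factors through $Q_{k,r}$.

\section{Orthogonal groups and a vanishing theorem}\label{orth}
We show that there is no non-zero $\A$-linear map $Q_{k,r}\to\HH$, and
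then put this statement in a finite form.

\subsection{A parity count}
\begin{lma}\label{parity}
Let $V=\Z_2^s$ and $m=n+s+1$. Let $\mathcal O$ be an orbit of $O_m$ in
$\Hom(E_m,V)$, and let $\rho_0\in\Hom(E_n,V)$ be non-zero. Then the number
of $\rho\in\mathcal O$ with $\rho|E_n=\rho_0$ is even.
\end{lma}

\begin{proof}
Write $q=q_m$. Its polar form is non-degenerate, and identifies
$\Hom(E_m,V)$ equivariantly with $\Hom(V^*,E_m)$. Restriction to $E_n$
becomes orthogonal projection onto $E_n$. Let $u_0\colon V^*\to E_n$
correspond to $\rho_0$.

By Witt's extension theorem \cite[Theorem 8.3]{EKM}, an isometry between
two subspaces of $E_m$ extends to an element of $O_m$. Hence the orbit of
$u\colon V^*\to E_m$ is determined by the subspace $\ker u$ and the
quadratic form $q\circ u$.

For a subspace $Z\subset V^*$ and a quadratic form $\kappa$ on $V^*$, let
$\chi(Z,\kappa)$ be the number of maps $u$ which vanish on $Z$, satisfy
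$q\circ u=\kappa$, and project to $u_0$. By M\"obius inversion over the
subspaces of $V^*$, the number in the lemma is an integer combination of
such numbers. It suffices to prove that each of them is even.

We may assume that $u_0$ and $\kappa$ factor through $V^*/Z$, since
otherwise $\chi(Z,\kappa)=0$. Put $b=\dim V^*/Z$. As $u_0\ne0$, we have
$1\le b\le s$. Write $u=u_0+u_1$ with $u_1\colon V^*/Z\to E_n^\perp$. The
condition on $u_1$ is
$$q\circ u_1=\kappa+q\circ u_0 .$$
This is a system of $b(b+1)/2$ quadratic equations over $\Z_2$ in
$b(2s+2)$ unknowns. The sum $b(b+1)$ of the degrees is less than the
number of unknowns. By the Chevalley--Warning theorem the number of
solutions is even.
\end{proof}

\subsection{Negligible modules}
\begin{dfn}
An $\A$-module $D$ is \emph{negligible} if $\Hom_\A(\Sigma^aD,\HH)=0$ for
all $a\in\Z$.
\end{dfn}

Shifts, quotients and extensions of negligible modules are negligible.

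We need the following result of Lannes \cite{La}, see also
\cite[Chapter 3]{Sch}. The case $d=0$ is due to Adams, Gunawardena and
Miller \cite{AGM}. Let $E$ and $V$ be elementary abelian $2$-groups. For
$\rho\in\Hom(E,V)$ let $m_\rho\colon E\times V\to V$ be
$(e,v)\mapsto\rho(e)+v$. Then for $d\ge0$ every $\A$-linear map
$\psi\colon H^*(BV)\to H^*(BE)\otimes\Sigma^d\Z_2$ is uniquely of the form
\begin{equation}\label{lannes}
\psi=\sum_{\rho\in\Hom(E,V)}\bigl(1\otimes\theta(\rho)\bigr)\circ m_\rho^*,
\qquad\theta(\rho)\in\Hom_\A\bigl(H^*(BV),\Sigma^d\Z_2\bigr).
\end{equation}
Indeed, Lannes' functor $T_E$ is left adjoint to $H^*(BE)\otimes-$ on
unstable modules, and the maps $m_\rho^*$ identify $T_EH^*(BV)$ with
$\bigoplus_\rho H^*(BV)$.

\begin{lma}\label{poly}
For $V=\Z_2^s$, the module $H^*(BV)$ is negligible.
\end{lma}

\begin{proof}
Let $\psi\colon\Sigma^aH^*(BV)\to\HH$ be $\A$-linear, with components
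$\psi_n$ taking values in $H^*(BE_n)^{O_n}$.

Suppose $a>0$. Every homogeneous element $z$ of the source then satisfies
$\Sq^{\deg z}z=0$. So $\psi_n(z)^2=0$, and $\psi_n(z)=0$.

Suppose $a=-d\le0$. Write $\psi_n$ in the form \eqref{lannes}, with
coefficients $\theta_n(\rho)$. By uniqueness, $\theta_n$ is constant on
$O_n$-orbits. Let $m=n+s+1$. Since $\psi_n$ is the restriction of
$\psi_m$, uniqueness also gives
$$\theta_n(\rho_0)=\sum_{\rho|E_n=\rho_0}\theta_m(\rho).$$
For $\rho_0\ne0$ each orbit contributes an even number of equal terms, by
Lemma \ref{parity}. So only the term $\rho_0=0$ remains in $\psi_n$. That
term takes values in $H^0(BE_n)$. As $\HH^0=0$, we conclude that
$\psi_n=0$.
\end{proof}

\begin{lma}\label{thom}
Let $V=\Z_2^s$ and let $\xi$ be an integer combination of line bundles
over $BV$. Then $H^*(BV)(\xi)$ is negligible.
\end{lma}

\begin{proof}
Put $P=H^*(BV)$ and identify line bundles with linear forms in $P$.
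Trivial summands only shift degrees, so we discard them.

Suppose first that $\xi=l_1+\dots+l_a$ has no negative summands. Then
$P(\xi)$ is isomorphic to the ideal $l_1\cdots l_aP$. This is the image
of $z_1\cdots z_aP[z_1,\dots,z_a]$ under the $\A$-linear substitution
$z_i\mapsto l_i$, where $\deg z_i=1$. The latter module is a direct
summand of $P[z_1,\dots,z_a]=H^*(B\Z_2^{s+a})$, because
$\Z_2[z]=\Z_2\oplus z\Z_2[z]$ over $\A$. So Lemma \ref{poly} applies.

In general we use induction on $s$ and, for fixed $s$, on the number of
negative summands. If $-l$ occurs in $\xi$, multiplication by $l$ gives
an exact sequence of $\A$-modules
$$0\to P(\xi+l)\to P(\xi)\to H^*(B\ker l)(\xi|B\ker l)\to0 .$$
The outer terms are negligible by induction, hence so is the middle one.
\end{proof}

\begin{lma}\label{negl}
The module $Q_{k,r}$ is negligible.
\end{lma}

\begin{proof}
By Lemma \ref{layers} it is enough to treat $H^*(B_j)(\xi)$, where
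$\xi=C-K+K\otimes C$. Let $V$ be the diagonal subgroup of
$O(j)\times O(k+j)$. Then $\pi\colon BV\to B_j$ is a bundle of products
of flag manifolds. Its vertical tangent bundle $T$ is a sum of line
bundles, and $\pi^*\xi$ is an integer combination of line bundles.

The map $\pi_!$ is onto. Indeed, it is $H^*(B_j)$-linear, and some class
restricts to the top class of the fibre. It also satisfies
$\Sq\pi_!(a)=\pi_!(\Sq(a)w(-T))$. So it defines an $\A$-linear surjection
$$H^*(BV)(\pi^*\xi-T)\to H^*(B_j)(\xi),$$
and Lemma \ref{thom} applies.
\end{proof}

\subsection{The finite form}
\begin{prp}\label{main}
Given $k\ge0$, $r\ge0$ and $i\ge1$, there is an integer $n\ge i$ with the
following property. Let $f\colon M\to N$ be a proper map of codimension
$k$ and of corank at most $r$ everywhere, and let $\sigma\colon X_n\to N$
be continuous. Then for every $z\in\M_k$ of degree $i$, the class
$$\sigma^*\varphi_f(z)\in H^i(X_n)=H^i(BG_n)$$
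restricts to zero on $E_1$.
\end{prp}

\begin{proof}
For $n\ge i$ let $S_n$ be the set of degree preserving linear maps
$$\psi\colon Q_{k,r}^{\le n}\to H^{\le n}(BE_n)^{O_n}$$
which vanish in degree zero, commute with the Steenrod squares in degrees
at most $n$, and remain non-zero in degree $i$ after restriction to
$E_1$. Each $S_n$ is finite, and restriction gives maps $S_{n+1}\to S_n$.

Suppose that the assertion fails for every $n\ge i$, and take a
counterexample $(f,\sigma)$ for $n$. By Lemma \ref{vanish},
$\sigma^*\varphi_f$ factors through $Q_{k,r}$. Restrict its values in
degrees $1,\dots,n$ to $E_n$, and replace it by zero in degree zero. The
result lies in $S_n$, since the squares of positive degree vanish on
$H^0$.

Thus all $S_n$ are non-empty, and so is their inverse limit. An element
of the limit is a non-zero $\A$-linear map $Q_{k,r}\to\HH$. This
contradicts Lemma \ref{negl}.
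\end{proof}

\section{Projective varieties and the proof of Theorem \ref{thm1}}\label{pf1}
We apply Proposition \ref{main} to varieties which approximate $BG_n$.

\subsection{Proof of Theorem \ref{thm1} (a)}\label{pfa}
Let $k\ge2$, and take $n$ from Proposition \ref{main} with $i=k$. By
Serre's construction \cite[Proposition 6.6]{AH2}, for every finite group
$G$ there are smooth complex projective varieties with arbitrarily highly
connected maps to $BG\times\C P^\infty$. Choose such a variety $N$ for
$G_n$, with an $(n+2)$-connected map. The inclusion of $X_n$ in $BG_n$
then lifts, up to homotopy, to a map $\sigma\colon X_n\to N$.

Let $x_k\in H^k(N)$ be the pull-back of $y_k$, so that $\sigma^*x_k=y_k$.
If $f$ realizes $x_k$, then $\sigma^*\varphi_f(U)=y_k$. By
\eqref{nonzero} this class is non-zero on $E_1$. So $f$ has a point of
corank greater than $r$. \qed

\subsection{Proof of Theorem \ref{thm1} (b)}
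Let first $k=3$. Take $N$ as in Section \ref{pfa}, and let
$\bar q\in H^2(N)$ be the pull-back of $\tilde q$. Let $x\in H^3(N;\Z)$
be the Bockstein of $\bar q$. Its reduction is $\Sq^1\bar q=x_3$, so no
map of corank at most $r$ realizes it. On the other hand, every integral
homology class has an odd multiple which is realized by a map of an
oriented manifold \cite[\S15]{CF}. Since $2x=0$, the class $x$ itself is
so realized.

To raise the codimension we use the following observation. Let $Y$ be a
closed connected manifold, and let $\omega$ be the class dual to a point
of $Y$. If $f\colon M\to N\times Y$ realizes $x\times\omega$, then its
projection to $N$ realizes $x$. The corank of the projection exceeds that
of $f$ by at most $\dim Y$.

For $k>3$, start from an example of codimension three for the bound
$r+k-3$, and take $Y=S^{k-3}$. \qed

\subsection{Proof of Theorem \ref{thm1} (c)}
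Let first $c=3$. Take $N$ as in Section \ref{pfa} for $k=6$, and let
$\bar q$ again be the pull-back of $\tilde q$. Then
$$x_6=(\Sq^1\bar q)^2=\Sq^3\Sq^1\bar q .$$
This is the mod $2$ class of an algebraic cycle, by a known argument
which we recall. The Beilinson--Lichtenbaum theorem
\cite[Theorem 6.1]{V2} gives an isomorphism
$H^{2,2}(N;\Z_2)\cong H^2(N;\Z_2)$ from motivic cohomology. The motivic
operations $\Sq^1$ and $\Sq^3$ of \cite{V1} have bidegrees $(1,0)$ and
$(3,1)$, and over $\C$ they are compatible with the topological ones
\cite{BJ}. Hence $x_6$ lies in the image of $H^{6,3}(N;\Z_2)=CH^3(N)/2$.

Write $x_6$ as a sum of classes of irreducible subvarieties. The mod $2$
classes realized by maps of corank at most $r$ form a subgroup, under
disjoint union of maps. This subgroup does not contain $x_6$, so it
misses the class of one of these subvarieties $Z$.

For $c>3$, start from an example of codimension three for the bound
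$r+2(c-3)$. Take $Z\times\{\text{point}\}\subset N\times\C P^{c-3}$ and
use the observation in the proof of (b). \qed

\subsection{Proof of Corollary \ref{cor1}}
Finitely many local singularity types have bounded corank, and Morin
singularities have corank one. So (a) follows from Theorem
\ref{thm1}(a).

For (b), apply Theorem \ref{thm1}(c) with the bound $2r$. If $[Z]$ were
an integer combination of classes $g_*[Y]$ as in the statement, the
disjoint union of the morphisms with odd coefficients would realize $[Z]$
modulo $2$ with real corank at most $2r$. \qed

\section{Singular Seifert surfaces and the proof of Theorem \ref{thm2}}\label{pf2}
We construct an immersion which prescribes one characteristic class of
each of its singular Seifert surfaces.

\subsection{The construction}
Choose an immersion $\ell\colon L_0\to\R^{i+1}$ of codimension $k$, and a
class $c\in H^*(BO)$, as follows.
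\begin{itemize}
\item For $k\ge3$, take a point in $\R^k$, and $c=1$.
\item For $k=2$, take an embedding of $\R P^2$ in $\R^4$, and $c=w_1^2$.
\item For $k=1$, take Boy's immersion of $\R P^2$ in $\R^3$, and $c=w_1^2$.
\end{itemize}
In each case $i\ge2$ and $\langle c(-TL_0),[L_0]\rangle=1$. The element
$z=cU\in\M_{k-1}$ has degree $i$.

Take $n$ from Proposition \ref{main} for the codimension $k-1$, the
corank bound $r+1$ and the degree $i$. Let $J$ be the $(n+1)$-skeleton of
a model of $K(\Z_2,i)$ with finite skeleta. Let $s\colon S^i\to J$
generate $\pi_i(J)=\Z_2$, and put $Y=J\cup_sD^{i+1}$.

Embed $Y$ in a Euclidean space. It is a retract of a compact smooth
neighbourhood. Let $N$ be the double of this neighbourhood. We obtain maps
$$\iota\colon Y\to N,\qquad g\colon N\to Y,\qquad g\iota=\mathrm{id}.$$
Regard $\ell$ as an immersion into the open cell of $Y$. After a homotopy
supported over this cell, $g$ is smooth near $g^{-1}(\ell(L_0))$ and
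transverse to $\ell$. Let $h\colon L\to N$ be the pull-back of $\ell$.
It is an immersion of codimension $k$, and an embedding if $k\ge2$. Its
image is disjoint from $\iota(J)$.

\begin{lma}\label{bounds}
The immersion $h$ is null-bordant in $N$.
\end{lma}

\begin{proof}
Write $MO^*$ for reduced unoriented cobordism. The cofibration
$S^i\to J\to Y$ gives an exact sequence
$$MO^{k-1}(J)\xrightarrow{\,s^*\,}MO^{k-1}(S^i)
\xrightarrow{\,\delta\,}MO^k(Y).$$
The bordism class of $h$ is Poincar\'e dual to $g^*\delta[L_0]$. By
\cite{Th}, $MO^*$ is naturally a product of shifted copies of reduced
mod $2$ cohomology, on which $s^*$ is onto. Hence $\delta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{bounds}, singular Seifert surfaces of $h$ exist. Suppose
that one of them has corank at most $r$ everywhere. Its projection
$F\colon W\to N$ has corank at most $r+1$. Put $N^\circ=N-h(L)$. The
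restriction
$$f\colon F^{-1}(N^\circ)\to N^\circ$$
of $F$ is a proper map of codimension $k-1$ between manifolds without
boundary. Since $\iota(J)\subset N^\circ$, we have a class
$$y=(\iota|J)^*\varphi_f(z)\in H^i(J)=\Z_2 .$$

We compute $y$ from the boundary. Perturb the disk $D^{i+1}\to Y\to N$ so
that it is smooth and transverse to $F$ and to $h$, and so that its
boundary sphere stays in $N^\circ$ and is transverse to $f$. The
pull-back of $F$ to this disk is a compact manifold with boundary
$W_S\sqcup L'$. Here $W_S$ is the pull-back of $f$ to the boundary
sphere, and $L'$ is the pull-back of $h$ to the disk. Since $g\iota$ is
homotopic to the identity relative to $J$, the manifold $L'$ is cobordant
to $L_0$. Thus $W_S$ is cobordant to $L_0$. The pull-back of $\nu_f$ to
$W_S$ is stably $-TW_S$, and therefore
$$\langle y,s_*[S^i]\rangle=\langle c(-TW_S),[W_S]\rangle
=\langle c(-TL_0),[L_0]\rangle=1 .$$
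So $y$ is the fundamental class of $J$, whichever Seifert surface was
chosen.

The class $y_i\in H^i(X_n)$ is induced by a cellular map
$\tau\colon X_n\to J$. For $\sigma=\iota\tau\colon X_n\to N^\circ$ we get
$\sigma^*\varphi_f(z)=y_i$. By \eqref{nonzero} this class is non-zero on
$E_1$, contradicting Proposition \ref{main}. \qed

\section{Euclidean targets and the growth of the corank}
We end with two questions which the method does not answer.

The proof of Theorem \ref{thm2} uses the action of the Steenrod algebra
on the cohomology of the target. It says nothing about the Euclidean
targets considered in \cite{ES}.

\begin{qst}
Is there, for each $r$, an immersion of a null-cobordant closed manifold
into some $\R^m$ such that all its singular Seifert surfaces have points
of corank greater than $r$?
\end{qst}

Let $r(m)$ be the least integer such that every mod $2$ class of every
closed $m$-manifold is realized by a map of corank at most $r(m)$.
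Generic maps show that $r(m)\le\sqrt m$, and Theorem \ref{thm1} shows
that $r(m)$ is unbounded.

\begin{qst}
What is the order of growth of $r(m)$?
\end{qst}

\end{document}
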